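\documentclass[letterpaper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dd}{\textrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Asymptotic quasinormal frequencies and entropy spectra of the $D$-dimensional topological black holes of nonzero mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

Maggiore's method assigns the entropy quantum $4\pi$ to the massless topological black hole. We treat all the other nonextremal, uncharged topological black holes of Einstein's gravity with $D\geq4$. We prove that the asymptotic quasinormal frequencies of their gravitational perturbations form towers, one for each side of an explicit convex polygon. In four dimensions and for negative mass all but finitely many frequencies are purely imaginary, and Maggiore's method gives an evenly spaced entropy spectrum with quantum $2\pi$. For positive mass and $D\leq7$ the quantum depends on the mass and lies strictly between $4\pi\sin(\pi/(D-1))$ and $4\pi$. The number of towers is unbounded as $D$ grows.

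\end{abstract}

An old expectation, due to Bekenstein \cite{Bekenstein}, is that the area of a black hole horizon has discrete levels which become equidistant for large quantum number $n$,
\begin{equation}
 A_{n+1}-A_n\approx\epsilon\hbar .
\end{equation}
Hod related the constant $\epsilon$ to the asymptotic quasinormal frequencies (QNF) \cite{Hod}, and Kunstatter recast this relation as the quantization of an adiabatic invariant \cite{Kunstatter}. In the version of Maggiore \cite{Maggiore}, the relevant quantity is the limit of the difference between the moduli of consecutive QNF.

The topological black holes are asymptotically anti-de Sitter and have compact horizons of negative curvature \cite{Birmingham}. For the massless topological black hole (MTBH) the gravitational QNF are known exactly \cite{BM}, and from them L\'opez-Ortega obtains $\Delta A=16\pi\hbar$ and $\Delta S=4\pi$ \cite{LO}. The adiabatic invariant, however, is an integral over the mass. The QNF of the MTBH therefore fix the level spacing at one point only, and to find the spectrum we need the asymptotic QNF for nonzero mass.

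For spherical and planar anti-de Sitter black holes the monodromy method \cite{MN} gives two mirror towers of QNF. Their spacing is set by the complex tortoise distance from infinity to the singularity \cite{CNS}--\cite{HZ}, and the corresponding entropy quanta are discussed in \cite{DG}. Two difficulties appear for the topological black holes:
\begin{enumerate}

\item The method requires the global pattern of the Stokes lines, which is usually read from plots or assumed (see the discussion in \cite{HZ}). We shall see that for these black holes the usual pattern can fail, even when the mass is positive.

\item For negative mass, as far as we know, no asymptotic formula is available. The closest work is that of Koutsoumbas et al.\ in four dimensions. For the electromagnetic field they derive the spacing when the mass is positive, while for negative mass they find numerically only finitely many oscillating modes \cite{KMPS}. They observe the same for the gravitational perturbations at small charge \cite{KPS}.

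\end{enumerate}

In what follows we determine, with proof and with an error estimate, the asymptotic QNF of the three types of gravitational perturbations for every $D\geq4$ and every nonextremal mass different from zero. The main result is formula (\ref{eq: main}). We then calculate the entropy spectra. Only this last step depends on the proposals of Kunstatter and Maggiore, which we adopt as in \cite{LO}.

We set Newton's constant and the anti-de Sitter radius equal to one, and we write $d=D-1$. The line element is
\begin{equation}
 \dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Sigma_{D-2}^2,\qquad f=r^2-1-\frac{\mu}{r^{d-2}},
\end{equation}
where $\Sigma_{D-2}$ is a compact Einstein manifold of negative curvature and volume $V_\Sigma$. The mass is $M=(d-1)V_\Sigma\,\mu/16\pi$. There is a nondegenerate event horizon $r_+$, with $r_+^2>(d-2)/d$ and surface gravity $\kappa$, when
\begin{equation}
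 \mu>\mu_e=-\frac2d\left(\frac{d-2}{d}\right)^{(d-2)/2}.
\end{equation}
For $\mu_e<\mu<0$ there is also an inner horizon $r_-$, and we put $\kappa_-=-f'(r_-)/2>0$. From now on $\mu>\mu_e$ and $\mu\neq0$. We use the variables
\begin{equation}
 y=\frac1r,\qquad z=\int_0^y\frac{\dd y}{P},\qquad P=1-y^2-\mu y^d ,
\end{equation}
we write $y_\pm=1/r_\pm$, and in the rest of the paper a prime denotes $\dd/\dd z$.

For time dependence $e^{-i\omega t}$ and a fixed harmonic on $\Sigma_{D-2}$, the master equations of Kodama and Ishibashi \cite{KI} take the form
\begin{equation} \label{eq: master}
 \Psi''+(\omega^2-V)\Psi=0,\qquad
 V=P\left(\frac{\nu^2-\frac14}{y^2}+\beta+\gamma\mu y^{d-2}\right)-2(\ln H)'' .
\end{equation}
The real constant $\beta$ depends on the harmonic. The constants $\nu$ and $\gamma$, and a sign $\sigma$ that we need later, are
\begin{equation}
 (\nu,\gamma,\sigma)=\left\{\begin{array}{ll}
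 \left(\frac d2,\ \frac{(d-1)^2}{4},\ 1\right) & \textrm{tensor type ($D\geq5$)},\\[4pt]
 \left(\frac{d-2}{2},\ -\frac{3(d-1)^2}{4},\ -1\right) & \textrm{vector type},\\[4pt]
 \left(\frac{|d-4|}{2},\ -\frac{(d-1)(7d-15)}{4},\ 1\right) & \textrm{scalar type}.
 \end{array}\right.
\end{equation}
For the first two types $H=1$. For the scalar type, if $\lambda\geq0$ is the eigenvalue of the harmonic,
\begin{equation}
 H=m+\tfrac12d(d-1)\mu y^{d-2},\qquad m=\lambda+d-1,\qquad \beta=m-\tfrac14(d^2-1).
\end{equation}
Putting $V$ over the common denominator $H^2$ gives the scalar potential as it is written in \cite{KI}. The function $H$ is positive outside the black hole, since it is monotonic, $H(0)=m$, and $H(y_+)>\lambda$.

As in \cite{BM} we impose the Dirichlet condition $\Psi\sim z^{\nu+1/2}$ at infinity. We call $\omega$ a QNF if this solution is regular on the future horizon, that is, if $e^{-i\omega z}\Psi$ is analytic in $r$ at $r_+$ \cite{Regular}. Let $\phi=z^{\nu+1/2}(1+\dots)$ be the Dirichlet solution, which is entire and even in $\omega$. For large $\re z$ the potential is a power series in $e^{-2\kappa z}$ without constant term, and the Frobenius method gives the solution
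\begin{equation}
 \psi(z,\omega)=\frac{e^{i\omega z}}{\Gamma(1-i\omega/\kappa)}\Big(1+\sum_{j\geq1}a_j(\omega)e^{-2j\kappa z}\Big),
\end{equation}
which is entire in $\omega$. It spans the regular solutions unless it vanishes identically. The latter happens exactly when $i\omega/\kappa$ is a positive integer and no logarithm appears, and then all solutions are regular. Hence the QNF are the zeros of the Wronskian $\mathcal J(\omega)=\mathcal W(\phi,\psi)$. We count them with multiplicity. They are symmetric under $\omega\to-\bar\omega$.

To state the result, let $l$ run over the integers $1\leq l\leq d-1$ that are odd if $\mu>0$ and even if $\mu<0$, and let $l_0$ be the smallest of them. The tortoise distance to the singularity along the ray $\arg y=\vartheta_l=l\pi/d$ is
\begin{equation} \label{eq: Zl}
 Z_l=\int_0^\infty\frac{e^{i\vartheta_l}\,\dd s}{1+|\mu|s^d-e^{2i\vartheta_l}s^2}.
\end{equation}
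We show below that $\im Z_l>0$. We put $Z=Z_{l_0}$ and $B=i\pi/\kappa$. Consider the convex hull of $0$, $B$, and the points
\begin{equation} \label{eq: points}
 Z_l,\qquad \bar Z_l+B,\qquad\textrm{for those $l$ with }\im Z_l\leq\pi/2\kappa .
\end{equation}
Let $\Pi$ be the right-hand part of its boundary, a polygonal line that goes up from $0$ to $B$. Let $v_1,\dots,v_p$ be the distinct points (\ref{eq: points}) that lie on $\Pi$ (possibly none), and define
\begin{equation} \label{eq: F}
 F(\omega)=e^{i\pi\nu}+2\sigma\sum_{a=1}^pe^{2i\omega v_a}+e^{-i\pi\nu}e^{2i\omega B}.
\end{equation}

\emph{We prove that $\mathcal J$ has finitely many zeros with $\im\omega\geq0$, and that for $|\omega|\to\infty$, uniformly in $-\pi\leq\arg\omega\leq0$,}
\begin{equation} \label{eq: main}
 \mathcal J(\omega)\mathcal J(-\omega)=C\omega^{-2\nu}e^{-i\omega B}\Big[F(\omega)+O\Big(|\omega|^{-\delta}\max_{v\in\Pi}|e^{2i\omega v}|\Big)\Big],
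\end{equation}
\emph{where $C\neq0$ and $\delta=1/(D-2)$.} The mass and the harmonic are held fixed. The proof has four steps. We find the singularities of $V$, we show that the solutions can be continued from the horizon up to $\Pi$, we write the left-hand side of (\ref{eq: main}) as a Wronskian, and we evaluate this Wronskian along $\Pi$.

The first step is local. Near $z=0$ the difference $V-(\nu^2-\frac14)/z^2$ is holomorphic. If $y\to\infty$ as $z\to v$, then
\begin{equation} \label{eq: local z}
 x=z-v=\frac{y^{1-d}}{(d-1)\mu}\left(1+O(y^{-1})\right),
\end{equation}
and substitution in (\ref{eq: master}) gives
\begin{equation} \label{eq: local V}
 V=\frac{\alpha^2-\frac14}{x^2}+O(|x|^{\delta-2}).
\end{equation}
Here $\alpha=1$ for the vector type and $\alpha=0$ for the other two, so that $\cos\pi\alpha=\sigma$.

For the scalar type we must also examine the zeros of $H$ at which $P\neq0$. They are simple, and if $x$ is the displacement from one of them, $V=2/x^2+c_0+c_1x+\dots$. Put $V_0=V+2(\ln H)''$ and $q=H''/H'=\partial_yP+(d-3)P/y$. Taylor expansion gives $2[\ln(H/x)]'''=(q''+qq')/2$ at $x=0$, so $c_1$ is the derivative of $V_0-q'/2-q^2/4$ at that point. Direct substitution shows that
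\begin{equation}
 V_0-\frac{q'}2-\frac{q^2}4=mP-1-(d-1)\mu y^d-\frac{d^2\mu^2}{4}y^{2d-2}.
\end{equation}
The $y$ derivative of the right-hand side is $H\partial_yP$, and therefore $c_1=0$. For $\Psi=\sum_{j\geq0} b_jx^{j-1}$ the recursion reads $j(j-3)b_j=(c_0-\omega^2)b_{j-2}+c_1b_{j-3}+\dots$. It gives $b_1=0$ and has no obstruction at $j=3$. Thus all solutions are meromorphic at the zeros of $H$, where (\ref{eq: local V}) holds with $\alpha=3/2$.

In the second step we study the tortoise coordinate in the upper half-plane $\mathbb H$ of $y$. With principal branches we define
\begin{equation}
 w=d\ln y-\ln(1-y^2),\qquad \tau=\artanh y,\qquad \eta=\left(\frac dy-(d-2)y\right)^{-1}.
\end{equation}
Then $\im\eta>0$ and $0<\im\tau<\pi/2$, the sign of $\re\tau$ is that of $\re y$, and
\begin{equation} \label{eq: dz}
 \dd w=\frac{d-(d-2)y^2}{y(1-y^2)}\,\dd y,\qquad \dd z=\frac{\dd\tau}{1-\mu e^w}=\frac{\eta\,\dd w}{1-\mu e^w}.
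\end{equation}
The first formula shows that $w$ is a Schwarz--Christoffel map. It sends $\mathbb H$ onto the strip $0<\im w<d\pi$ with two slits $\re w\geq-\ln|\mu_e|$, at the heights $\pi$ and $(d-1)\pi$. The imaginary axis goes to $\im w=d\pi/2$. The point $y=\infty$ is the right end of the part between the slits, and there $w=(d-2)\ln y+i\pi+o(1)$.

On the lines $\im w=(l+1)\pi$ with $l+1\leq d-1$ we have $\mu e^w>0$. We call their preimages in $\mathbb H$ the walls $W_{l+1}$. A wall has an inner part, where $\mu e^w<1$, and an outer part, where $\mu e^w>1$. The two parts are separated by a root of $P$, and these are all the roots in $\mathbb H$. (On $W_{d-1}$ the root and the outer part may be absent.) The walls divide $\mathbb H$ into channels $K_l$, where $K_l$ contains the points with $|\im w-l\pi|<\pi$, and in particular the ray $\arg y=\vartheta_l$. Removing the roots and the outer parts from $\mathbb H$ leaves a simply connected domain $\Omega$. On it $z$ is single valued, and $z\to Z_l$ as $y\to\infty$ in $K_l$.

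We may therefore compute $Z_l$ along the line $\im w=l\pi$. If this line meets a slit, we follow the bank that leads to $y=\infty$. On the line $\mu e^w<0$, and an integration by parts gives
\begin{equation} \label{eq: average}
 Z_l=\int_{-\infty}^\infty\tau(u+il\pi)\,\frac{|\mu|e^u\,\dd u}{(1+|\mu|e^u)^2}.
\end{equation}
Thus $Z_l$ is an average of $\tau$ with positive weight, and
\begin{equation} \label{eq: signs}
 \im Z_l>0,\qquad \operatorname{sign}\re Z_l=\operatorname{sign}(d-2l).
\end{equation}
The residue theorem, with $\eta$ evaluated at the root on $W_{l+1}$, gives
\begin{equation} \label{eq: order}
 Z_l-Z_{l+2}=-2\pi i\eta,\qquad\textrm{hence}\qquad \re Z_l>\re Z_{l+2}.
\end{equation}
Rotating the first ray onto the positive axis and collecting the half residues at the horizons, we get
\begin{equation} \label{eq: ImZ}
 \im Z=\frac{\pi}{2\kappa}\quad(\mu>0),\qquad \im Z=\frac{\pi}{2\kappa}-\frac{\pi}{2\kappa_-}\quad(\mu<0).
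\end{equation}

Horizontal lines in the $z$ plane correspond to orbits of the flow $y'=P(y)$, which preserves $\mathbb H$ and has a sink at $y_+$. As is usual for polynomial vector fields \cite{BD}, we follow the orbits that come from infinity. By (\ref{eq: local z}) there is one for each direction in which $\mu y^{d-1}>0$. Those in $\mathbb H$ start with $\arg y=(l-1)\pi/(d-1)$, $l\geq2$. We call them $C_l$. The orbit $C_l$ starts in $K_l$, and as long as it remains in $\Omega$ it has $z=Z_l+s$, where $s>0$ is the time of the flow.

From (\ref{eq: dz}) and $\im\eta>0$ we obtain two rules. First, the flow crosses the inner parts of the walls downwards (decreasing $\im w$) and the outer parts upwards. Second, $\im z$ decreases strictly along an outer part as $\re w$ grows, and it is constant along the slit that may continue it. Hence $\im z>\im Z_l$ on the lower bank of the outer part of $W_{l+1}$. These rules have the following consequences.
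\begin{enumerate}

\item[(a)] \emph{If $C_l$ tends to $y_+$, it remains in $\Omega$.}

Suppose that it first meets an outer part at $b\in W_j$. Until then it has crossed walls only downwards, so $j\leq l+1$, and the second rule excludes $j=l+1$. Thus $j\leq l-1$. Join the piece of $C_l$ from $\infty$ to $b$ with the piece of $W_j$ from $b$ to $\infty$. This simple curve cuts off a domain $U$ whose closure does not meet the real axis. Since $C_l$ starts above $W_j$, the domain $U$ lies on the upper side of the piece of $W_j$. The flow enters $U$ through this piece and cannot cross the other one, which is an orbit. So after $b$ the orbit stays in $U$ and cannot tend to $y_+$.

\item[(b)] \emph{If $2\leq l\leq d/2$ and $\im Z_l<\im Z_{l'}$ for all $l'<l$, then $C_l$ remains in $\Omega$ and tends to $y_+$.}

By the two rules the orbit meets no outer part and stays in the channels $K_{l'}$ with $l'\leq l$. It cannot return to infinity, since $Z_l+s\neq Z_{l'}$. The function $z$ is bounded on $\Omega$ away from the roots of $P$, so the orbit tends to a root as $s\to\infty$. This root is real, because at the other ones $\im z\to+\infty$ by (\ref{eq: dz}). It is not $y_-$, which is a source. It is not negative, because $\im w<(l+1)\pi$ on the orbit and $l+1<d-1$, except when $(d,l)=(4,2)$. In that case $P>0$ on the imaginary axis, and the orbit cannot leave the first quadrant, where it starts.

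\end{enumerate}

Let $\mathcal R$ be the part of the strip $0\leq\im z\leq\pi/\kappa$ that lies on $\Pi$ or to its right. For large $\re z$ the inverse function $y(z)$ is holomorphic in $e^{-2\kappa z}$. It has period $B$, satisfies $y(\bar z+B)=\overline{y(z)}$, and belongs to $\mathbb H$ for $0<\im z<\pi/2\kappa$. We continue it to the left along horizontal lines by means of the flow. For $0<\im z<\pi/2\kappa$ the continuation can stop only on an orbit $C_l$, and by (a) it then stops at $Z_l$, which is on $\Pi$ or to its left. On $\im z=0$ it reaches $z=0$. On $\im z=\pi/2\kappa$ we have $y>y_+$, and the continuation stops at $Z$ if $\mu>0$ and never stops if $\mu<0$. The upper half of the strip follows by reflection. Therefore $y(z)$ is holomorphic on $\mathcal R$ except possibly at the points $v_a$, and it vanishes there only at $0$ and $B$.

Conversely, $y\to\infty$ at each $v_a$. Indeed, let $Z_l\in\Pi$. The case $l=1$ was just treated. For $l\geq2$, note that the abscissa of $\Pi$ is a concave function of the height, symmetric about $\pi/2\kappa$, and so it is nonnegative and nondecreasing up to that height. Then (\ref{eq: signs}) gives $l\leq d/2$. Moreover $\im Z_{l'}>\im Z_l$ for $l'<l$, since otherwise (\ref{eq: order}) would put $Z_{l'}$ to the right of $\Pi$. Hence (b) applies, and near $Z_l$ the function $y(z)$ is a branch of the inverse of (\ref{eq: local z}).

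The function $H$ has finitely many zeros in $\mathcal R$, since it has none near the $v_a$ or for large $\re z$. Together with the first step, this shows that every solution of (\ref{eq: master}) is single valued and meromorphic on $\mathcal R\setminus\{0,B,v_1,\dots,v_p\}$, and that (\ref{eq: local V}) holds at each $v_a$.

The third step uses the product $\mathcal J(\omega)\mathcal J(-\omega)$, which also underlies the thermal product formula \cite{FL}, \cite{DIKZ}. The solutions $\psi_\pm=\psi(z,\pm\omega)$ satisfy
\begin{equation}
 \mathcal W(\psi_+,\psi_-)=-\frac{2i\kappa}{\pi}\sinh\frac{\pi\omega}{\kappa},\qquad \psi_\pm(z-B)=e^{\pm\pi\omega/\kappa}\psi_\pm(z),
\end{equation}
and $\phi=[\mathcal J(-\omega)\psi_+-\mathcal J(\omega)\psi_-]/\mathcal W(\psi_+,\psi_-)$. The function $\tilde\phi(z)=\phi(z-B)$, defined first on the upper edge of $\mathcal R$, is the Dirichlet solution at $B$. From these formulas, and by continuity where the hyperbolic sine vanishes,
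\begin{equation} \label{eq: product}
 \mathcal W(\phi,\tilde\phi)=B\,\mathcal J(\omega)\mathcal J(-\omega).
\end{equation}

For real $\omega\neq0$ we have $\mathcal J(\omega)\neq0$, because $\phi$ is real while $\psi$ and $\bar\psi$ are independent. If $\mathcal J(\omega)=0$ with $\im\omega>0$, then $\phi$ decays at the horizon and
\begin{equation}
 \omega^2\int_0^\infty|\phi|^2\dd z=\int_0^\infty\left[z\left|(z^{-1/2}\phi)'\right|^2+\Big(V+\frac1{4z^2}\Big)|\phi|^2\right]\dd z .
\end{equation}
Since $V+1/4z^2$ is bounded below, $\omega$ lies on a bounded segment of the imaginary axis. Thus $\mathcal J$ has finitely many zeros with $\im\omega\geq0$, and the large QNF are precisely the large zeros of (\ref{eq: product}) in the lower half-plane.

In the fourth step we regard (\ref{eq: master}) as a Sturm--Liouville problem on the curve $\Pi$. (For such problems and their rays of eigenvalues see \cite{Ishkin}.) We mark on $\Pi$ the points $0$ and $B$, where $\alpha=\nu$, the points $v_a$, and the zeros of $H$, if any. We use the contour that follows $\Pi$, starts and ends at distance $1/|\omega|$ from $0$ and $B$, and avoids the other marked points along arcs of radius $1/|\omega|$ inside $\mathcal R$. We divide it at the midpoints between consecutive marked points. On the piece around the marked point $v$ we define the comparison potential $\hat V=(\alpha^2-\frac14)/(z-v)^2$.

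The vector $Y=(\Psi,\Psi'/\omega)$ obeys
\begin{equation}
 Y'=\omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}Y+\frac V\omega\begin{pmatrix}0&0\\1&0\end{pmatrix}Y.
\end{equation}
The first matrix is antihermitian. By Gronwall's inequality the transfer matrix along any part of the contour has norm at most $\exp\int(|\im(\omega\,\dd z)|+|V\dd z|/|\omega|)$, and the same holds for $\hat V$. From (\ref{eq: local V}) we have
\begin{equation}
 \int\frac{|V|+|\hat V|}{|\omega|}|\dd z|=O(1),\qquad \int\frac{|V-\hat V|}{|\omega|}|\dd z|=O(|\omega|^{-\delta}).
\end{equation}
Hence both transfer matrices along the whole contour are $O(E)$, and by variation of constants they differ by $O(|\omega|^{-\delta}E)$, where
\begin{equation} \label{eq: E}
 E=\exp\int_\Pi|\im(\omega\,\dd z)|=|e^{-i\omega B}|\max_{v\in\Pi}|e^{2i\omega v}| .
\end{equation}
For the last equality, note that the direction of $\Pi$ increases within $(0,\pi)$. So for $-\pi\leq\arg\omega\leq0$ the angle $\arg(\omega\,\dd z)$ increases within a compact subinterval of $(-\pi,\pi)$, and $\im(\omega\,\dd z)$ changes sign at most once, from negative to positive.

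In the variable $\zeta=\omega z$, equation (\ref{eq: master}) near $z=0$ is a Bessel equation with a holomorphic perturbation of order $\omega^{-2}$. Its Frobenius series shows that, on $|\zeta|=1$, a fixed multiple of $\omega^{\nu+1/2}\phi$ equals $\sqrt{2\pi\zeta}J_\nu(\zeta)+O(\omega^{-2})$, and likewise for the $\zeta$ derivative. The same is true for $\tilde\phi$ at $B$. It is therefore enough to calculate the Wronskian of these two Bessel solutions for the potential $\hat V$.

Around a marked point $v$ we put $\zeta=\omega(z-v)$, $\chi_\alpha=(2\alpha+1)\pi/4$, and
\begin{equation}
 h_0(\zeta)=e^{i\chi_\alpha}\sqrt{\pi\zeta/2}\,H^{(1)}_\alpha(\zeta),\qquad h_j(\zeta)=h_0(e^{ij\pi}\zeta).
\end{equation}
These are exact solutions for $\hat V$, and they satisfy \cite{DLMF}
\begin{equation} \label{eq: Hankel}
 h_2=h_0+2i\cos(\pi\alpha)\,h_1,\qquad \sqrt{2\pi\zeta}J_\alpha=e^{-i\chi_\alpha}h_0+e^{i\chi_\alpha}h_1 .
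\end{equation}
On the segment that leaves $v$, $\arg\zeta$ lies in a compact subinterval of $(-\pi,\pi)$, where $(h_0,h_1)\sim(e^{i\zeta},e^{-i\zeta})$. On the segment that arrives at $v$ it lies in a compact subinterval of $(-2\pi,0)$, where $(h_2,h_1)\sim(e^{i\zeta},e^{-i\zeta})$. At the midpoints these approximations and their derivatives have relative error $O(1/\omega)$, which contributes $O(E/|\omega|)$ to the Wronskian. Up to this error, passing through $v$ acts as
\begin{equation}
 e^{i\omega z}\to e^{i\omega z}+2i\cos(\pi\alpha)e^{2i\omega v}e^{-i\omega z},\qquad e^{-i\omega z}\to e^{-i\omega z}.
\end{equation}
These maps are triangular, so their effects add. The zeros of $H$ do not contribute, since $\cos(3\pi/2)=0$. Using $e^{2i\chi_\nu}=ie^{i\pi\nu}$ and (\ref{eq: Hankel}), we find that at the last midpoint the solutions that come from $0$ and from $B$ are, respectively,
\begin{align}
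 &e^{-i\chi_\nu}\Big[e^{i\omega z}+i\Big(e^{i\pi\nu}+2\sigma\sum_ae^{2i\omega v_a}\Big)e^{-i\omega z}\Big],\\
 &e^{-i\chi_\nu}e^{-i\omega B}\Big[e^{i\omega z}-ie^{-i\pi\nu}e^{2i\omega B}e^{-i\omega z}\Big].
\end{align}
Their Wronskian divided by $\omega$ is $-2e^{-2i\chi_\nu}e^{-i\omega B}F(\omega)$, and in this normalization the total error is $O(|\omega|^{-\delta}E)$. With (\ref{eq: product}) and (\ref{eq: E}), this completes the proof of (\ref{eq: main}).

We now read off the QNF. Let $X=v'-v$ be a side of $\Pi$, going from a corner $v$ to the next corner $v'$. If $|\im(\omega X)|$ is large enough for all sides, one term of $F$ dominates the others and the error. Hence the large QNF lie in half-strips around the rays $\omega X>0$, and we call the QNF in one half-strip a tower. In the half-strip of $X$ the terms of $F$ that do not belong to this side are exponentially small. If no $v_a$ lies in the interior of the side, two terms remain. Denoting their coefficients in (\ref{eq: F}) by $c$ and $c'$, Rouch\'e's theorem shows that the tower consists of the simple QNF
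\begin{equation} \label{eq: tower}
 \omega_k=\frac\pi X\left(k+\frac12+\frac1{2\pi i}\ln\frac{c}{c'}\right)+O(k^{-\delta}),\qquad k\to\infty .
\end{equation}
If this side is vertical, the symmetry $\omega\to-\bar\omega$ forces these QNF to be exactly imaginary for large $k$.

For any side the remaining terms form a sum $\sum c_je^{i\lambda_j\omega X}$ with real exponents ranging from $0$ to $2$. Such a sum has $|X|R/\pi+O(1)$ zeros with $|\omega|\leq R$ in the half-strip, and it is bounded away from zero at any fixed distance from its zeros \cite{Langer}. By Rouch\'e's theorem the QNF approach these zeros. Thus every side carries a tower, and the total number of QNF with $|\omega|\leq R$ is
\begin{equation} \label{eq: count}
 \frac{\operatorname{length}(\Pi)}{\pi}\,R+O(1).
\end{equation}

Formulas (\ref{eq: signs})--(\ref{eq: ImZ}) distinguish the following cases.
\begin{enumerate}

\item For $D=4$ and $\mu<0$ we have $\re Z<0$. Then $\Pi$ is the segment from $0$ to $B$ and it does not touch the singularity. Since $\nu=1/2$, all but finitely many QNF are purely imaginary, and
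\begin{equation} \label{eq: four}
 \omega_k=-i\kappa(k+1)+O(k^{-1/2}).
\end{equation}

\item For $D=5$ and $\mu<0$ we have $\re Z=0$. Then $\Pi$ is again a segment, but it contains $Z$ and $\bar Z+B$. For the three types $e^{i\pi\nu}=\sigma$, and the QNF approach the roots of
\begin{equation} \label{eq: five}
 \cosh\frac{\pi\omega}{\kappa}+2\cosh\frac{\pi\omega}{\kappa_-}=0 .
\end{equation}
Their real parts are bounded and their mean density is $1/\kappa$.

\item For $D\geq6$ and $\mu<0$ we have $\re Z>0$. Besides its oblique sides, $\Pi$ has a vertical side from $Z$ to $\bar Z+B$, which gives the purely imaginary tower
\begin{equation} \label{eq: inner}
 \omega_k=-i\kappa_-\left(k+\tfrac12\right)+O(k^{-\delta}).
\end{equation}

\item For $\mu>0$ the point $Z=\bar Z+B$ is the rightmost corner of $\Pi$ and all sides are oblique.

\end{enumerate}
In the last two cases, suppose that
\begin{equation} \label{eq: condition}
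 \arg Z_l>\arg Z\qquad\textrm{for all }l>l_0 .
\end{equation}
Then the only oblique sides are the segment from $0$ to $Z$ and its mirror image. They give the towers $\omega_k$ and $-\bar\omega_k$, with
\begin{equation} \label{eq: oblique}
 \omega_k=\frac\pi Z\left(k+\frac{2\nu+3-\sigma}{4}\right)+\frac{i\ln2}{2Z}+O(k^{-\delta}).
\end{equation}
This is the form that the monodromy method predicts for spherical and planar horizons \cite{CNS}--\cite{HZ}. By (\ref{eq: signs}), condition (\ref{eq: condition}) holds for all positive masses if $D\leq7$, and for all negative masses if $6\leq D\leq9$.

For each fixed dimension it also holds when the mass is large or small. For $\mu\to\infty$, rescaling $s$ in (\ref{eq: Zl}) gives $\arg Z_l\to l\pi/d$. For $\mu\to0$, formula (\ref{eq: average}) gives $Z_l\to i\pi/2$. More precisely, $\tau-i\pi/2=\artanh(1/y)\sim e^{-(w-i\pi)/(d-2)}$ for $u\to\infty$, and $\tau$ is bounded on the line of integration. Dominated convergence then gives, for $D\geq5$,
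\begin{equation} \label{eq: small}
 Z_l=\frac{i\pi}2+\frac{\pi\,e^{-i(l-1)\pi/(D-3)}+o(1)}{(D-3)\sin(\pi/(D-3))}\,|\mu|^{1/(D-3)},
\end{equation}
from which (\ref{eq: condition}) follows.

Nevertheless (\ref{eq: condition}) is false in general. \emph{For $\mu=\rho^d$ with fixed $0<\rho<1$, the number of towers tends to infinity with $D$.} To see this, note that $P\to1-y^2$ on compact subsets of $|y|<1/\rho$, while the term $(\rho y)^d$ dominates outside any larger disc. Hence $\kappa\to1$ and the moduli of the nonreal roots tend uniformly to $1/\rho$. By (\ref{eq: order}) we then have $Z_l-Z_{l+2}=O(1/d)$. The denominator in (\ref{eq: Zl}) has modulus at least $(1+s^2)\sin\vartheta_l$, so for $\vartheta_l\to\vartheta\in(0,\pi)$ dominated convergence gives
\begin{equation}
 Z_l\to\artanh\frac{e^{i\vartheta}}{\rho}=\frac{i\pi}2+\artanh(\rho e^{-i\vartheta}).
\end{equation}
The bound on $Z_l-Z_{l+2}$ makes this convergence uniform. Thus our convex hull tends to that of $0$, $i\pi$, and the closed curve $i\pi/2+\artanh\zeta$, $|\zeta|=\rho$. This curve has positive curvature, because $\re[(1+\zeta^2)/(1-\zeta^2)]>0$. An arc around its rightmost point therefore belongs to the boundary of the limit hull, and polygons with a bounded number of sides cannot converge to it.

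We turn to the entropy spectra. For a tower (\ref{eq: tower}), Maggiore's transition frequency is $\Delta\omega=\lim(|\omega_{k+1}|-|\omega_k|)=\pi/|X|$. It does not depend on the type or the mode of the perturbation. Following \cite{Kunstatter}, \cite{Vagenas}, and using the first law $\dd M=\kappa\,\dd A/8\pi$, the adiabatic invariant is
\begin{equation}
 I=\int\frac{\dd M}{\Delta\omega}=\int\frac{\kappa|X|}{8\pi^2}\,\dd A .
\end{equation}
The Bohr--Sommerfeld rule quantizes $I$ in steps of $\hbar$. With $S=A/4\hbar$, the spacing of the entropy levels near the mass $M$ is
\begin{equation} \label{eq: quantum}
 \Delta S=\hbar\frac{\dd S}{\dd I}=\frac{2\pi^2}{\kappa|X|}.
\end{equation}

For $D=4$ and negative mass the only tower is (\ref{eq: four}). Then $I=A/8\pi$ up to a constant, and on the whole interval $\mu_e<\mu<0$ the spectra are evenly spaced, with
\begin{equation} \label{eq: two pi}
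 \Delta A=8\pi\hbar,\qquad\qquad\Delta S=2\pi .
\end{equation}

For positive mass, whenever (\ref{eq: condition}) holds, the two towers have $|X|=|Z|$. From (\ref{eq: ImZ}) we get $\Delta S=4\pi\sin(\arg Z)$. Formula (\ref{eq: Zl}) shows that $\im(e^{-i\pi/d}Z)>0$, and so (\ref{eq: signs}) gives $\pi/d<\arg Z<\pi/2$. Therefore
\begin{equation} \label{eq: bounds}
 4\pi\sin\frac{\pi}{D-1}<\Delta S<4\pi .
\end{equation}
The lower bound is the limit for $\mu\to\infty$ and the upper bound is the limit for $\mu\to0^+$. Since $\arg Z$ is analytic in $\mu>0$ and not constant, this spectrum is not evenly spaced on any interval of masses. For $D\geq5$ and small mass, (\ref{eq: small}) yields
\begin{equation}
 \Delta S=4\pi\left[1-\frac{2+o(1)}{(D-3)^2\sin^2(\pi/(D-3))}\,\mu^{2/(D-3)}\right].
\end{equation}

In five dimensions the positive mass spectrum has a closed form. With $b^2=r_+^2-1$ we have $P=(1-r_+^2y^2)(1+b^2y^2)$ and $Z=\pi(b+ir_+)/[2(r_+^2+b^2)]$. Thus $\Delta\omega=2(2r_+^2-1)^{1/2}$ and, up to a constant in $I$,
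\begin{equation}
 I=\frac{V_\Sigma}{32\pi}\,(2r_+^2-1)^{3/2},\qquad\qquad \Delta S=\frac{4\pi r_+}{\sqrt{2r_+^2-1}} .
\end{equation}

For $D\geq6$ and negative mass there are at least three towers, and (\ref{eq: quantum}) applies to each one of the form (\ref{eq: tower}). The purely imaginary tower (\ref{eq: inner}) has a simple meaning. The area $A_-$ of the inner horizon satisfies $\dd M=-\kappa_-\dd A_-/8\pi$, so this tower gives $I=-A_-/8\pi$. It quantizes the inner area in steps of $8\pi\hbar$.

We can now compare with previous results. The quantum $4\pi$ of \cite{LO} and the quantum $4\pi\sin(\pi/(D-1))$ of the large Schwarzschild anti-de Sitter black holes \cite{DG} are the two limits in (\ref{eq: bounds}), which explains their common factor. The quanta (\ref{eq: two pi}) are those of the Schwarzschild black hole \cite{Maggiore}. Thus the difference between asymptotically flat and asymptotically anti-de Sitter black holes suggested in \cite{LO} does not hold in general.

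In four dimensions the entropy quantum jumps from $2\pi$ to $4\pi$ at the MTBH, although the density (\ref{eq: count}) is continuous there. The QNF of the MTBH are $\pm\xi-i(2k+\nu+1)$, with $\xi$ fixed by the harmonic \cite{BM}. They form two towers of spacing $2\kappa$, and for negative mass these are replaced by one tower of spacing $\kappa$. Our estimates are not uniform as $\mu\to0$, and they do not describe this crossover.

The proof applies to some other fields without change. A Klein--Gordon field of mass $m_0$ has the tensor type potential with $\nu^2=d^2/4+m_0^2$. For $\nu\geq0$ its towers therefore have the same directions and densities as the gravitational ones. This confirms, for the present black holes, the kind of hypothesis that \cite{LO} asks to be tested. For $D=4$ and $\mu<0$ the value of $\gamma$ plays no role, and (\ref{eq: four}) also holds for the electromagnetic potential $V=\lambda P$. Hence, for uncharged black holes and Dirichlet conditions, we have proved the finiteness of the number of oscillating modes observed in \cite{KMPS}, \cite{KPS}. The full spectrum is infinite, because it continues along the imaginary axis. Purely imaginary towers that coexist with oblique ones, as (\ref{eq: inner}) does, are also reported for charged and for regular anti-de Sitter black holes \cite{DIKZ}, \cite{CHK}.

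Some questions remain. We have not treated the extremal black hole, nor found the smallest dimension in which (\ref{eq: condition}) fails. For $D=5$ and negative mass, equation (\ref{eq: five}) determines the asymptotic QNF but does not single out one spacing, and we do not assign an entropy quantum. When $\Pi$ has sides of different lengths, Maggiore's proposal gives different spectra for different towers, and a further physical principle is needed to choose among them.

\end{document}
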